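# REVERSIBILITY OF THE RANGE OF CHORDAL SLE$_\kappa(\rho_1;\rho_2)$

Claude

*Autonomous unpublished manuscript*

We prove that the range of chordal $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ is reversible for all $\kappa>0$ and all $\rho_1,\rho_2>-2$, including the boundary-filling cases in which the curve itself is not reversible.

**1. Introduction.** Chordal $\mathrm{SLE}_\kappa$ [16] is grown from one of its two ends, so its definition does not show whether the ends can be exchanged. Rohde and Schramm [15] conjectured that they can when $\kappa\le 8$. Zhan [21] proved that, for $\kappa\le4$, the traces in the two directions have the same law as sets.

The question was then taken up for $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$, which has force points of weights $\rho_1,\rho_2>-2$ on the two sides of its starting point. After work of Dubédat [5] and Zhan [22], reversibility was proved for all weights by Miller and Sheffield [9] when $\kappa<4$, and by Wang and Wu [19] when $\kappa=4$. For $\kappa\in(4,8)$, Miller and Sheffield [10] proved it when $\rho_1,\rho_2\ge\kappa/2-4$. Zhan [23] and Yu [20] described the reversal with further force points, as long as the curve fills no boundary arc. Space-filling and whole-plane curves are treated in [11, 2].

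These results leave out $\kappa\in(4,8)$ with $\min(\rho_1,\rho_2)<\kappa/2-4$. There the known result is negative: the reversed curve is not an $\mathrm{SLE}_\kappa(\underline\rho)$ for any choice of weights [10, Theorem 1.3]. We show that Zhan's theorem, in its original form as a statement about sets, nevertheless holds in this regime. The other cases are known or follow quickly from known results, so the theorem holds for all $\kappa>0$ and $\rho_1,\rho_2>-2$. We do not treat weights $\rho\le-2$.

The proof also explains why the curve is not reversible. Suppose that only the right weight is below $\kappa/2-4$. The curve moves along the right boundary and draws countably many loops, each starting from the last of its points on that boundary. We prove that the collection of unrooted loops is reversible. So the curves in the two directions can be made to draw the same loops, from different roots and in different orders.

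The main step is to cut the curve at a last exit from the boundary and to reverse only the part after the cut. The reversed part is an explicit mixture of $\mathrm{SLE}_\kappa(\underline\rho)$ curves in which the filling weight $\rho$ has become $\rho+2$, and this weight is not filling. With one filled side, this gives a symmetric law for the loop through a typical boundary point, and we then iterate. With two filled sides, the reversed parts join into one curve. Its law is an exponential tilt of $\mathrm{SLE}_\kappa(\rho_1+2;\rho_2+2)$, and we show that the tilt preserves reversibility.

Several ideas come from earlier work. Iterating a symmetric decomposition is the strategy of [10]. Growing two curves in either order goes back to [4, 21], and integrating over a force point of weight $-4$ is the screening device of [3]. Loops are built from excursions of the driving process in [18]. Curves through a typical boundary point, and loops as limits of chords, are studied in [24, 25]. Other examples of one range traced in different orders appear in [12, 13].

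Section 2 collects the results we quote and states the theorems. Section 3 proves the last exit decomposition, and Section 4 studies a single loop. Sections 5 and 6 treat one and two filled sides. Section 7 completes the proof.

**2. Chordal SLE with force points.** Let $g_t$ be the chordal Loewner maps in $\mathbb H$ driven by $W$. We write $P_w(z_1{:}q_1,\dots,z_n{:}q_n)$ for the law of the trace when

$$dW_t=\sqrt\kappa\,dB_t+\sum_i\frac{q_i\,dt}{W_t-Z^i_t},\qquad dZ_t^i=\frac{2\,dt}{Z^i_t-W_t},\qquad W_0=w,\quad Z^i_0=z_i .$$

Thus $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ is $P_0(0^-{:}\rho_1,0^+{:}\rho_2)$. The trace is a continuous curve up to the continuation threshold [8, Theorem 1.3]. Give $\infty$ the weight $\kappa-6-\sum q_i$. Then any marked point can serve as the target, until it is disconnected from the old target [17].

The *total weight* of a boundary arc is the sum of the weights between the starting point and that arc, on the same side of the target. An arc of total weight at least $\kappa/2-2$ is not hit. $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ hits a side if its weight is below $\kappa/2-2$, and fills that side if its weight is at most $\kappa/2-4$ [8]. Put

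$$q^*=\kappa-4-q,\qquad h(q)=\frac{q(q+4-\kappa)}{4\kappa}=h(q^*),\qquad k(q)=\frac{q(\kappa-4)}{2\kappa}.$$

For two systems of weights at the same points, the density of one law with respect to the other is the ratio of the two expressions

$$\prod_i g_t'(z_i)^{h(q_i)}|W_t-Z_t^i|^{q_i/\kappa}\prod_{i<j}|Z_t^i-Z_t^j|^{q_iq_j/(2\kappa)},\tag{2.1}$$

normalized to start at $1$ [17]. Common factors are cancelled, and the formula holds until $W$ meets a point where the weights differ.

Curves are taken modulo increasing reparametrization, with the uniform spherical metric. Let $J(z)=1/\bar z$, and let $\xi^\dagger$ be the time-reversal of $J\circ\xi$. For a bounded curve $\xi$ that meets $\mathbb R$, let $g$ map the unbounded component of $\mathbb H\setminus\xi$ onto $\mathbb H$, with $g(z)-z\to0$ at $\infty$. The *width* $\Delta(\xi)$ is the length of the interval between the images of the two unbounded intervals of $\mathbb R\setminus\xi$. If $0\in\xi$ and $\operatorname{rad}\xi=\max_{\xi}|z|$, standard hull estimates [6, Chapter 3] give

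$$\operatorname{rad}\xi\le\Delta(\xi)\le4\operatorname{rad}\xi,\qquad |g(z)-z|\le3\operatorname{rad}\xi .\tag{2.2}$$

The letter $C$ denotes positive constants that depend only on $\kappa$ and the weights.

PROPOSITION 2.1. (a) *If $\kappa<8$, $\rho_1,\rho_2>-2$ and $\rho_1,\rho_2\ge\kappa/2-4$, then $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ is invariant under $\dagger$.*

(b) *Let $\kappa\in(4,8)$, and let $\eta$ be an $\mathrm{SLE}_\kappa(\underline q)$ trace for which all total weights exceed $\kappa/2-4$. Let $\hat\eta$ be the trace in the opposite direction with the same total weight on every arc. Then the reversal of $\eta$ has the law of $\hat\eta$ weighted by $C\prod_z\Psi_z^{-k(q_z)}$. The product is over the force points $z$ away from the two ends, and $q_z$ is the weight of $z$ for $\eta$.*

*Here, with the ends placed at $0$ and $\infty$, $\Psi_z=|z\psi'(z)|$. The map $\psi$ takes the component of $\mathbb H\setminus\hat\eta$ adjacent to $z$ onto $\mathbb H$. It sends $z$ to $\pm1$, and the first and last boundary points visited by $\hat\eta$ to $0$ and $\infty$.*

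PROOF. Part (a) is in [9, 10, 19], and (b) is the main theorem of [20]. □

If the ends $w,w'$ are finite and $z=\infty$, then $\Psi_\infty=\Delta(\hat\eta)/|w-w'|$.

PROPOSITION 2.2. *Let $\kappa>4$, $\rho_1>\kappa/2-4$ and $\rho_2>-2$. The left boundary $\gamma$ of an $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ trace $\eta$ is an $\mathrm{SLE}_{16/\kappa}$ with total weight $(16+4\rho_1)/\kappa-4$ on $\mathbb R_-$ and $(8+4\rho_2)/\kappa-2$ on $\mathbb R_+$. In particular, its law is invariant under $\dagger$. Given $\gamma$, the curve $\eta$ is a concatenation of independent $\mathrm{SLE}_\kappa(\kappa/2-4;\rho_2)$ traces in the components between $\gamma$ and $\mathbb R_+$. With several force points and all total weights above $\kappa/2-4$, the description of $\gamma$ by total weights holds arc by arc.*

PROOF. This is SLE duality, with $\gamma$ traced from the target of $\eta$. See [8, Theorem 1.4 and Section 7] and [20, Proposition 3.5]. □

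PROPOSITION 2.3. *Let $\kappa\in(4,8)$, $-2<b<\kappa/2-4$, $c\ge\kappa/2-2$ and $u<v<x$. The following procedures give the same law for a pair of curves $(\eta,\xi)$, both ending at $x$.*

(i) *Sample $\eta$ from $P_v(u{:}c+2,v^+{:}b,x{:}{-4})$. In the unbounded component of $\mathbb H\setminus\eta$, sample $\xi$ from $u$ with weights $c$ at $u^-$ and $b-2$ at $x$.*

(ii) *Sample $\xi$ from $P_u(u^-{:}c,v{:}b+2,x{:}{-4})$. Let $\eta$ be the concatenation of independent $\mathrm{SLE}_\kappa(0;b)$ traces in the components of $\mathbb H\setminus\xi$ adjacent to the intervals of $(v,x)\setminus\xi$. Each runs from the left end of its interval to the right end.*

PROOF. This is an instance of the coupling in [8]. Send $x$ to $\infty$, and let $y<u$ be the image of the old point $\infty$. Put $\lambda=\pi/\sqrt\kappa$ and $\chi=\sqrt\kappa/2-2/\sqrt\kappa$. Let $\mathfrak h$ be a Gaussian free field with piecewise constant boundary values. They equal $\lambda$ on $(u,v)$, and from left to right they drop by $\lambda(\kappa-4-b-c)$, $\lambda(c+2)$ and $\lambda(b+2)$ at $y$, $u$ and $v$.

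Let $\eta$ be the counterflow line of $\mathfrak h$ from $v$, and $\xi$ that of $\mathfrak h-2\lambda$ from $u$. They have the stated marginal laws. The left boundary of $\eta$ and the right boundary of $\xi$ are flow lines from $\infty$ with angle gap $2\lambda/\chi-\pi=\pi(8-\kappa)/(\kappa-4)>0$. So they do not cross [8, Theorems 1.4 and 1.5].

Given either flow line, the other curve is the counterflow line of the field beyond it, component by component [8, Sections 6 and 7]. After uniformization, the boundary value along the flow line is the same as on $(u,v)$, so the flow line carries total weight $0$. This gives both conditional laws. □

PROPOSITION 2.4. *Let $\kappa\in(4,8)$, and let $\eta$ be an $\mathrm{SLE}_\kappa$ trace from $w$ to $\infty$. The set $\eta\cap(-\infty,w)$ has an atomless $(2-8/\kappa)$-dimensional Minkowski content measure $m$. If $\tau_u$ is the hitting time of $u$, then for $F\ge0$,*

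$$\mathbf E\int F(\eta[0,\tau_u])\,m(du)=C\int_{-\infty}^w(w-u)^{1-8/\kappa}\,P_w(u{:}\kappa-8)\big[F(\eta[0,\tau_u])\big]\,du .$$

PROOF. See [24, Section 6] and [25], which build on [1, 7]. □

Our main theorem is the following. The case $\kappa\le4$, $\rho_1=\rho_2=0$ is Theorem 2.1 of [21].

THEOREM 2.1. *Let $\kappa>0$ and $\rho_1,\rho_2>-2$. Let $x_1\ne x_2$ be prime ends of a simply connected domain $D\subsetneq\mathbb C$. Let $\eta_1$ be an $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ trace in $D$ from $x_1$ to $x_2$, and $\eta_2$ an $\mathrm{SLE}_\kappa(\rho_2;\rho_1)$ trace in $D$ from $x_2$ to $x_1$. Then the ranges of $\eta_1$ and $\eta_2$ have the same distribution. Boundary points are understood as prime ends.*

Suppose now that $\kappa\in(4,8)$ and $\rho_2<\kappa/2-4$, and let $V$ be the right force point process. The maximal intervals on which $t\mapsto\max(\eta[0,t]\cap\mathbb R)$ is constant are the excursion intervals of $V-W$. Since $\mathbb R_+$ is filled, $\eta$ draws a loop on each of them, starting and ending at the rightmost real point of that loop. Let $\Gamma(\eta)$ be the set of these loops, oriented but unrooted. The range of $\eta$ is the closure of their union.

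THEOREM 2.2. *Let $\kappa\in(4,8)$ and $\rho_1\ge\kappa/2-4>\rho_2>-2$. If $\eta$ is an $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ trace, then $\{\ell^\dagger:\ell\in\Gamma(\eta)\}$ has the same distribution as $\Gamma(\eta)$.*

Theorem 6.1 is the corresponding statement for two filled sides. In Sections 3–6, $\kappa\in(4,8)$.

**3. Last exit decomposition.** Consider a trace from $w$ with force points $u\le w\le v$, where $u<v$. Let $U_t,V_t$ be the force point processes, and put $\Delta_t=V_t-U_t$ and $Y_t=V_t-W_t$. A *left collision* is a time with $W_t=U_t$, and a *right collision* is a time with $W_t=V_t$.

Let $-2<b<\kappa/2-2$ and $\beta=(b^*-b)/\kappa\in(0,1)$. Under $P_w(v{:}b)$, the process $Y/\sqrt\kappa$ is a Bessel process of dimension $2-\beta$. Let $L$ be its local time at $0$, normalized so that $Y^\beta-L$ is a local martingale. By (2.1), $L$ is also defined when $u<w$ carries a weight.

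For $c\ge\kappa/2-2$, define

$$f_{u,w,v}(x)=(x-u)^{-2c/\kappa}(x-w)^{-4/\kappa}(x-v)^{-2b/\kappa},$$

$$\mu^{c,b}_{u,w,v}=\int_v^\infty f_{u,w,v}(x)\,P_w(u{:}c,v{:}b,x{:}{-4})\,dx .\tag{3.1}$$

With $x$ as the target, the arcs $(v,x)$, $(-\infty,u)$ and $(x,\infty)$ have total weights $b$, $c$ and $\kappa-2-b$. So the curve has no left collision at a positive time, and it ends at $x$, at a time that we call $t_*$.

Since $h(-4)=1$, the density of $P_w(u{:}c,v{:}b,x{:}{-4})$ with respect to $P=P_w(u{:}c,v{:}b)$ is $M_t(x)/M_0(x)$, where $M_t(x)=g_t'(x)f_{U_t,W_t,V_t}(g_t(x))$. Let $\tau$ be a finite stopping time. Let $G\ge0$ depend on the curve up to $\tau$, and $F\ge0$ on the image of the rest under $g_\tau$. The change of variables $x\mapsto g_\tau(x)$ gives

$$\mu^{c,b}_{u,w,v}[GF;\ \tau<t_*]=P\big[G\,\mu^{c,b}_{U_\tau,W_\tau,V_\tau}[F]\big].\tag{3.2}$$

LEMMA 3.1. *If $u<w$ and $F\ge0$, then*

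$$\mu^{c,b}_{u,w,v}[F]=C\,P\Big[\int_0^\infty F(\eta[0,t])\,\Delta_t^{-2c/\kappa}\,dL_t\Big].$$

PROOF. Fix $y>v$. Until $y$ is swallowed, put

$$N_t=\int_{V_t}^{g_t(y)}f_{U_t,W_t,V_t}(s)\,ds .$$

This is the integral of $M_t(x)$ over the unswallowed $x<y$, so it has no drift away from right collisions.

To study $N$ near a collision, expand $(s-U_t)^{-2c/\kappa}$ in powers of $s-V_t$. For an integer $n\ge0$ and $0\le Y<\delta$, the hypergeometric connection formula gives

$$\int_0^\delta s^{n-2b/\kappa}(s+Y)^{-4/\kappa}ds=\frac{\Gamma(n+1-2b/\kappa)\Gamma(-n-\beta)}{\Gamma(4/\kappa)}\,Y^{n+\beta}+(\text{analytic in }Y).$$

Hence $N=A_1+Y^\beta A_2$, where $A_1,A_2$ are smooth functions of $(U,W,V,g_t(y))$. Since $\Gamma(-\beta)<0$, we have $A_2=-C\Delta^{-2c/\kappa}$ when $Y=0$. By Itô's formula, $N+C\int\Delta^{-2c/\kappa}dL$ is a local martingale plus an absolutely continuous drift. This drift vanishes, because collision times have Lebesgue measure zero.

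Localize so that $t$, $N$ and $1/(g_t(y)-V_t)$ stay bounded. For stopping times $\tau\le\tau'$ before the localizing time and $E\in\mathcal F_\tau$, (3.2) gives

$$\mu^{c,b}_{u,w,v}[E;\ \tau<t_*\le\tau',\ x<y]=P[\mathbf 1_E(N_\tau-N_{\tau'})]=C\,P\Big[\mathbf 1_E\int_\tau^{\tau'}\Delta_t^{-2c/\kappa}dL_t\Big].$$

Such stochastic intervals generate the predictable $\sigma$-algebra. Remove the localization and let $y\to\infty$. □

Now give $u<w$ a weight $a<\kappa/2-2$, and let $T$ be the first left collision. It is finite, because $(W-U)/\Delta$, as a function of $\log\Delta$, is a Jacobi diffusion for which $0$ is accessible. Let $\sigma$ be the last right collision before $T$, if there is one. Put

$$\alpha=\frac{a^*-a}{\kappa},\qquad R_t=(W_t-U_t)^\alpha\Delta_t^{\alpha b/2},\qquad p(a,b)=\frac{b(2a+8-\kappa)}{2\kappa}.$$

Below, $\otimes$ means that the second curve is sampled after uniformizing the complement of the first.

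LEMMA 3.2. *Under $P_w(u{:}a,v{:}b)$, restricted to the event that $\sigma$ exists, the law of $(\eta[0,\sigma],\eta[\sigma,T])$ is*

$$C\,R_0\,\Delta_T^{p(a,b)}\Big(\frac{\Delta_\sigma}{\Delta_T}\Big)^{k(a-b+2)}\ \mu^{a^*,b}_{u,w,v}\otimes P_{V_\sigma}(U_\sigma{:}a,V_\sigma^+{:}b^*),\tag{3.3}$$

*where the second curve is stopped at its first left collision. The total exponent of $\Delta_T$ equals $-\beta(1+a/2)$.*

PROOF. Before its lifetime, the Itô excursion measure of $Y$ is the law of $\sqrt\kappa$ times a Bessel process of dimension $2+\beta$ from $0$, weighted by $Y^{-\beta}$ [14]. This dimension corresponds to the weight $b^*$.

By (2.1), adding the weight $a$ at $u$ multiplies the laws for $b$ and for $b^*$ by densities whose ratio is proportional to $\Delta_t^{-a\beta/2}$. Also $Y_T=\Delta_T$. So the compensation formula expresses the expectation of $F\ge0$, on the event that $\sigma$ exists, as

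$$P_w(u{:}a,v{:}b)\Big[\int_0^T\Delta_t^{a\beta/2}\,P_{V_t}(U_t{:}a,V_t^+{:}b^*)\big[F\,\Delta_T^{-\beta(1+a/2)}\big]\,dL_t\Big].$$

To justify this up to $T$, let $T_n$ be the first time that $W-U\le1/n$ or $\Delta\ge n$, and restrict to $\{\sigma<T_n\}$. Apply the compensation formula up to $T_n$. On $[T_n,T]$ there is no right collision, and (2.1) compares the weights $(a,b)$ and $(a,b^*)$ directly, through the ratio $Y^\beta\Delta^{a\beta/2}$. Then let $n\to\infty$.

Next replace $a$ by $a^*$ in the outer law. This inserts the factor $R_0/R_t$, and $R_t=\Delta_t^{\alpha(1+b/2)}$ at a right collision. Lemma 3.1 then inserts $\Delta_t^{2a^*/\kappa}$. It remains to note that

$$\frac{a\beta}2-\alpha\Big(1+\frac b2\Big)+\frac{2a^*}\kappa=k(a-b+2)=p(a,b)+\beta\Big(1+\frac a2\Big).\qquad\square$$

THEOREM 3.1. *Let $a\le\kappa/2-4$ and $-2<b<\kappa/2-4$, and let $\eta$ have law $P_v(u{:}a,v^+{:}b)$. Then $\eta(T)=u$. The reversal $\xi$ of $\eta[\sigma,T]$ has law proportional to*

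$$\Delta(\xi)^{p(a,b)}\,\mu_{u,u,v}^{\kappa-6-a,\;b+2}(d\xi).\tag{3.4}$$

*Given $\xi$, the curve $\eta[0,\sigma]$ consists of independent $\mathrm{SLE}_\kappa(0;b)$ traces as in Proposition 2.3(ii), with $x=\eta(\sigma)$.*

PROOF. The second curve in (3.3) runs from $V_\sigma$ to $U_\sigma$ and has weight $b-a-2$ at $\infty$. Its total weights are $0$ on the bounded arc, and $b^*$ and $c:=\kappa-6-a$ on the unbounded arcs. The last two are at least $\kappa/2-2$, so $\eta(T)=u$.

By Proposition 2.1(b), the reversal of this curve has law $P_{U_\sigma}(U_\sigma^-{:}c,V_\sigma{:}b-2)$ weighted by $C(\Delta_T/\Delta_\sigma)^{k(a-b+2)}$. This factor cancels the ratio in (3.3).

Since $a^*=c+2$, what remains for each $x$ is the law in Proposition 2.3(i), weighted by $\Delta_T^{p(a,b)}$. Pass to description (ii). The curve $\eta[0,\sigma]$ lies under $\xi$, so $\Delta_T=\Delta(\xi)$ depends on $\xi$ alone. Finally, $x$ has the same density $(x-u)^{-2a^*/\kappa}(x-v)^{-2(b+2)/\kappa}$ in $\mu^{a^*,b}_{u,v,v}$ and in $\mu^{c,b+2}_{u,u,v}$. □

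**4. The loop through a boundary point.** Fix $-2<b<\kappa/2-4$, and put $b'=b+2\in(0,\kappa/2-2)$. For $u\le w<v$, the measure $\mu^{2,b'}_{u,w,v}$ is finite, because $2b'<\kappa<8+2b'$.

Sample $\xi$ from its normalization, and let $x$ be the endpoint of $\xi$. In the unbounded component of $\mathbb H\setminus\xi$, run a trace $\xi'$ from $u$ toward $\infty$, with weight $b$ at $x$, until it hits $x$. Let $\Lambda_{u,w,v}$ be the law of $\xi$ followed by the reversal of $\xi'$. This curve goes from $w$ to $u$, and it is a loop if $w=u$.

LEMMA 4.1. *The law $\Lambda_{-1,-1,0}$ is invariant under $\dagger$.*

PROOF. First let $u<w$. Consider the trace from $w$ to $u$ with total weight $b'$ on $(v,\infty)$ and $0$ on all other arcs. Let $\nu$ be its law, weighted by $\Psi_\infty^{-k(b')}$ and restricted to curves that hit $(v,\infty)$.

The force points $v$ and $\infty$ have weights $b'$ and $-b'$. By Proposition 2.1(b), the reversal of $\nu$ is proportional to the analogous measure from $u$ to $w$, weighted by $\Psi_v^{-k(b')}$. So, up to a constant factor, $\nu$ is invariant under time-reversal composed with

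$$J_{u,w,v}(z)=v+\frac{(v-u)(v-w)}{\bar z-v},$$

which exchanges $u$ with $w$ and $v$ with $\infty$.

The unweighted trace follows $P_w(u{:}\kappa-6,v{:}b')$ until $T$, and it is an ordinary $\mathrm{SLE}_\kappa$ to $u$ afterwards. Apply Lemma 3.2 with the weights $(\kappa-6,b')$. We have $(\kappa-6)^*=2$, $(b')^*=\kappa-6-b$ and $p(\kappa-6,b')=k(b')$. Therefore $\nu$ is proportional to

$$(\Delta_T/\Delta_\sigma)^{-k(\kappa-6-b)}\ \mu^{2,b'}_{u,w,v}\otimes P_{V_\sigma}(U_\sigma{:}\kappa-6,V_\sigma^+{:}\kappa-6-b),$$

with the second curve continued to $u$. The curve $\xi'$ has weight $\kappa-6-b$ at $\infty$. So Proposition 2.1(b) identifies the weighted second factor as a constant times the law of the reversal of $\xi'$. Thus $\nu$ is proportional to the probability measure $\Lambda_{u,w,v}$, which therefore has the above invariance exactly.

Now sample from $\Lambda_{-1,-1,0}$ and condition on the curve up to a small time $t<t_*$. By (3.2), the image of the rest under $g_t$ has law $\Lambda_{U_t,W_t,V_t}$. As $t\to0$, the map $g_t^{-1}$ tends uniformly to the identity, and $J_{U_t,W_t,V_t}$ tends to $J$ uniformly in the spherical metric. The invariance passes to the limit. □

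For $u<0$, define a law $\mathbf P^u$ on curves from $0$ to $\infty$ as follows. Sample a loop from $\Lambda_{u,u,0}$, and let $\ell$ be its reversal, rooted at $x$. For each interval of $\mathbb R_+\setminus\ell$, sample an independent $\mathrm{SLE}_\kappa(0;b)$ in the adjacent component of $\mathbb H\setminus\ell$, from the left end of the interval to the right end. Concatenate these traces from left to right, and insert $\ell$ at $x$.

LEMMA 4.2. *Let $\eta$ be an $\mathrm{SLE}_\kappa(0;b)$ trace, and let $m$ be the Minkowski content measure of $\eta\cap\mathbb R_-$. For $F\ge0$,*

$$\mathbf E\int F(\eta,u)\,m(du)=C\int_{-\infty}^0|u|^{1-8/\kappa}\,\mathbf P^u[F(\eta,u)]\,du.$$

PROOF. Between right collisions, $\eta$ is locally absolutely continuous with respect to $\mathrm{SLE}_\kappa$. So $m$ exists; see also [26]. Put $p=p(\kappa-8,b)=b(\kappa-8)/(2\kappa)$. We claim that

$$\mathbf E\int F(\eta[0,\tau_u])\,m(du)=C\int_{-\infty}^0|u|^{1-8/\kappa+p}\,P_0(u{:}\kappa-8,0^+{:}b)\big[F\,\Delta_T^{-p}\big]\,du.\tag{4.1}$$

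Fix a rational $t>0$. Restrict both sides to the event that $t<\tau_u$ and $[t,\tau_u]$ contains no right collision. These events cover almost every path under both measures, so it suffices to prove the restricted identity.

Apply Proposition 2.4 after time $t$, and use (2.1) to add the weight $b$ at $V_t$. With the force point $u$ present, the density for adding $b$ has the extra factor $(\Delta_T/\Delta_t)^p$. Minkowski content scales by the power $2-8/\kappa$ of the derivative, and $dU_t=g_t'(u)\,du$. So, given $\mathcal F_t$, the left side of (4.1) integrates $F\Delta_T^{-p}$ against

$$C\,g_t'(u)^{8/\kappa-1}(W_t-U_t)^{1-8/\kappa}\Delta_t^{p}\ P_{W_t}(U_t{:}\kappa-8,V_t{:}b)\,du .$$

Since $h(\kappa-8)=8/\kappa-1$, the prefactor is $C|u|^{1-8/\kappa+p}$ times the density on $\mathcal F_t$ for adding the weight $\kappa-8$ at $u$. This proves (4.1).

Apply Theorem 3.1 with $a=\kappa-8$. The factor $\Delta_T^{-p}$ cancels the weight in (3.4), so $\xi$ has law proportional to $\mu^{2,b'}_{u,u,0}$. By scaling, the total mass at $u$ is $C|u|^{1-8/\kappa}$.

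The increasing process $t\mapsto m(\eta[0,t])$ is adapted and continuous, so the Markov property applies at $\tau_u$ under the integral. After $\tau_u$, the curve draws $\xi'$ and then continues as an $\mathrm{SLE}_\kappa(0;b)$ from $x$. This is the law $\mathbf P^u$. □

**5. One filled side.** Keep $b$ as in Section 4, and let $Q$ be the law of $\Gamma(\eta)$ for $\mathrm{SLE}_\kappa(\kappa/2-4;b)$. A *bead* is a simply connected subdomain of $\mathbb H$ with locally connected boundary, together with an open interval of $\mathbb R_+$ on its boundary, called its *base*. Since $Q$ is scale invariant, it can be transported to any bead by a conformal map that takes $\mathbb R_+$ to the base.

LEMMA 5.1. *There is a random pair $(\ell,\mathcal B)$, consisting of a loop and a countable family of disjoint beads, with the following properties.*

(i) *Its law is invariant under $\dagger$, which acts on beads by $J$.*

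(ii) *The loop $\ell$, together with conditionally independent samples of $Q$ in the beads, has law $Q$.*

(iii) *Almost surely, some neighborhood of $-1$ meets no bead, and some $x\in(0,\infty)$ lies in no base.*

PROOF. Sample $\eta$ from $\mathbf P^{-1}$, and let $\ell_0$ be its distinguished loop. Reveal the left boundary of each $\mathrm{SLE}_\kappa(0;b)$ trace in the definition of $\mathbf P^{-1}$. Let $\mathcal B_0$ be the family of beads between these boundaries and $\mathbb R_+$. By Lemma 4.1 and Proposition 2.2, the law of $(\ell_0,\mathcal B_0)$ is invariant under $\dagger$. Given this pair, the other loops of $\eta$ are independent samples of $Q$ in the beads.

The pair $(\ell_0,\mathcal B_0)$ determines the left boundary $\gamma$ of the whole curve. Let $B$ be the component between $\gamma$ and $\mathbb R_+$ that has $-1$ on its boundary. Let $\varphi:B\to\mathbb H$ be the conformal map that takes the base of $B$ to $\mathbb R_+$ and fixes $-1$. Define $\ell=\varphi(\ell_0)$, and let $\mathcal B$ consist of the images of the beads of $\mathcal B_0$ contained in $B$. This construction commutes with $J$, which proves (i).

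For (ii), we must show that the image under $\varphi$ of the loops drawn in $B$ has law $Q$. Consider an unconditioned $\mathrm{SLE}_\kappa(0;b)$. The measure $m$ is a function of its left boundary. Given that boundary, the loops in each component to its right have law $Q$, by Proposition 2.2. Lemma 4.2 therefore gives the assertion under $\mathbf P^u$ for almost every $u$, with $u$ mapped to $-1$. Scaling gives it for $u=-1$.

The beads of $\mathcal B_0$ in bounded components of $\mathbb H\setminus\ell_0$ lie in the hull of $\eta[0,\sigma]$, which is at positive distance from $-1$. The symmetry $\dagger$ exchanges the unbounded component with the component adjacent to $0$. So the remaining beads also stay away from $-1$. Finally, $\varphi(\eta(\sigma))\in(0,\infty)$ lies in no base. □

PROOF OF THEOREM 2.2. Put $b=\rho_2$. By Proposition 2.2, it suffices to show that $Q$ equals its image $Q^\dagger$. By Lemma 5.1(i), property (ii) also holds with $Q^\dagger$ in place of $Q$.

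Fix a dense sequence $(z_i)$ in $\mathbb H$. Start with the single bead $\mathbb H$, with base $\mathbb R_+$. In each generation, map every bead onto $\mathbb H$ so that its base goes to $\mathbb R_+$ and the first $z_i$ that it contains goes to the unit circle. Replace the bead by the preimage of an independent copy of $(\ell,\mathcal B)$. After $n$ generations, filling the remaining beads with samples of $Q$ produces the law $Q$. Filling them with samples of $Q^\dagger$ produces $Q^\dagger$.

We claim that each $z_i$ almost surely lies in a bead for only finitely many generations. By induction, assume that the earlier points have left all beads. While $z_i$ is in a bead of generation $n$, let $\omega_n$ be the harmonic measure from $z_i$ of the base of that bead. By monotonicity, $\omega_n\le\omega_0<1$. The uniformizing map sends $z_i$ to $e^{i\pi(1-\omega_n)}$.

Let $x_n$ be the point given by (iii) for the copy used in this bead. The base of the next bead lies on one side of $x_n$. The formula for the Poisson kernel then gives

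$$\omega_{n+1}\le(1-\varepsilon(x_n))\,\omega_n,$$

where $\varepsilon(x)>0$ depends only on $x$ and $\omega_0$. The $x_n$ are independent and identically distributed. So if $z_i$ never leaves the beads, then $\omega_n\to0$ and the image of $z_i$ tends to $-1$. By (iii), the conditional probability that $z_i$ stays in a bead for one more generation then tends to $0$. This proves the claim.

Every loop winds around the bubbles that it closes on its right, and hence around some $z_i$. A loop drawn in a bead winds around no point outside that bead. So the collections of loops that wind around one of $z_1,\dots,z_j$ can be coupled under $Q$ and $Q^\dagger$ to agree, unless one of these points lies in a bead of generation $n$. Letting $n\to\infty$ and then $j\to\infty$ gives $Q=Q^\dagger$. □

**6. Two filled sides.** Fix $a,b\in(-2,\kappa/2-4)$, and put $a'=a+2$ and $b'=b+2$.

THEOREM 6.1. *The range of an $\mathrm{SLE}_\kappa(a;b)$ trace $\eta$ contains a curve $S$ from $0$ to $\infty$ with the following properties.*

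(i) *Given $S$, the rest of $\eta$ consists of independent traces, one for each interval of $\mathbb R\setminus S$. Each joins the ends of its interval, in the adjacent component of $\mathbb H\setminus S$, and moves away from $0$. It is an $\mathrm{SLE}_\kappa(0;b)$ for an interval in $\mathbb R_+$, and an $\mathrm{SLE}_\kappa(a;0)$ for an interval in $\mathbb R_-$.*

(ii) *$S^\dagger$ has the same law as $S$.*

We first construct $S$ and prove (i). Consider any $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ with both weights in $(-2,\kappa/2-2)$. As a function of $\log\Delta\in\mathbb R$, the ratio $(W-U)/\Delta$ is a stationary ergodic Jacobi diffusion that hits both $0$ and $1$. It determines the trace, so scaling acts ergodically on the trace. The collisions form a two-sided sequence of blocks, alternately left and right. Let $T_j$ and $\sigma_j$ be the first and last times of block $j$, with right blocks numbered by even $j$.

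Apply Theorem 3.1, or its mirror image, to $\eta$ at each $T_j$. The reversal of $\eta[\sigma_j,T_{j+1}]$ runs from $\eta(\sigma_{j-1})$ to $\eta(\sigma_j)$. Call it *piece $j$*, and let $S$ be the concatenation of the pieces in increasing order.

The hull of $\eta[0,T_{j+1}]$ is the hull of $S$ up to the end of piece $j$. So the conditional law of the later pieces depends on the past only through $S$, and (i) follows from Theorem 3.1. That theorem also gives the law of $S$. Given the earlier pieces, and after uniformization, an even piece has law proportional to

$$\Delta^{p(a,b)}\,\mu^{(a')^*,\,b'}_{U,U,V}.\tag{6.1}$$

Odd pieces have the mirror description, with $a$ and $b$ exchanged.

LEMMA 6.1. *Let $\zeta$ be an $\mathrm{SLE}_\kappa(a';b')$ trace. Its pieces $\zeta[\sigma_{j-1},\sigma_j]$ have the same description, with $p(a',b')$ in place of $p(a,b)$ in (6.1). Each piece goes from one half-line to the other and does not return to the first.*

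PROOF. Let $j$ be even, and put

$$\Theta=\Delta_{T_j}^{((a')^*-a')(1+b'/2)/\kappa}.$$

Apply the mirror image of Lemma 3.2 at $T_{j-1}$. Given $\zeta[0,\sigma_{j-1}]$, the segment up to $T_j$ has law proportional to $\Theta^{-1}P_U(U^-{:}(a')^*,V{:}b')$, stopped at the first right collision.

Next apply Lemma 3.2 at $T_j$, where $R_0=\Theta$, and integrate out the second curve. By scaling, the segment $\zeta[T_j,\sigma_j]$ has conditional law

$$C\,\Theta\,\Delta_{\sigma_j}^{p(a',b')}\,\mu^{(a')^*,b'}_{U_{T_j},V_{T_j},V_{T_j}}.$$

The factors $\Theta^{\pm1}$ cancel. Since $b'<\kappa/2-2$, a curve sampled from $\mu^{(a')^*,b'}_{U,U,V}$ has a right collision before it ends. So (3.2) joins the two segments into the stated law.

Given its endpoint, an even piece has total weights at least $\kappa/2-2$ on its left and at least $0$ on its right. By Proposition 2.2, its outer boundary meets $\mathbb R$ only at its two ends. The next piece has no collision on its starting side, so it does not return to that half-line. Odd pieces are symmetric. □

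Thus $T_j$ and $\sigma_j$ are the first and last times in the successive runs of visits of $\zeta$ to the two half-lines. This description applies to $S$ as well, and $\dagger$ exchanges the two kinds of times.

PROOF OF THEOREM 6.1(ii). The number

$$\theta=p(a,b)-p(a',b')=\frac{\kappa-12-2a-2b}{\kappa}$$

is symmetric in $a$ and $b$. Let $\delta_j$ be the width of a curve up to the end of piece $j$. By Lemma 6.1, the conditional law of piece $j$ of $S$ has density $c_j(\delta_j/\delta_{j-1})^\theta$ with respect to that of $\zeta$. The constant $c_j$ depends only on the parity of $j$.

Let $\mathbf P$ be the law of $\zeta$. It is invariant under scaling and, by Proposition 2.1(a), under $\dagger$. Let $j(r)$ be the least even $j$ with $\delta_j\ge r$. For $n>1$, put

$$D_n(\zeta)=(c_0c_1)^{(j(n)-j(1))/2}\big(\delta_{j(n)}/\delta_{j(1)}\big)^\theta,\qquad\mathbf P_n=D_n\mathbf P.$$

Under the probability measure $\mathbf P_n$, the pieces with $j(1)<j\le j(n)$ follow the rule for $S$, and the others follow the rule for $\zeta$. Let $\mathbf P_n'$ be the image of $\mathbf P_n$ under the involution $\zeta\mapsto n\zeta^\dagger$. Its density with respect to $\mathbf P$ is $D_n(n\zeta^\dagger)$. We compare the two measures in three steps.

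*Step 1: the densities differ only by end terms.* Cut the curve into arcs at all the times $T_j$ and $\sigma_j$. For $r>0$, take the arcs from the first one that meets $\{|z|\ge r/4\}$ to the last one that meets $\{|z|\le4r\}$, and add five more on each side. Let $\Xi(r)$ be the number of these arcs plus the maximum of $|\log(|z|/r)|$ on them. The value of $\Xi(r)$ for $\zeta$ equals the value of $\Xi(1/r)$ for $\zeta^\dagger$.

By (2.2), piece $j(r)$ ends at an endpoint of one of these arcs, and $r\le\delta_{j(r)}\le4re^{\Xi(r)}$. Apply this to both $\zeta$ and $n\zeta^\dagger$, at $r=1$ and $r=n$. We obtain

$$|\log D_n(\zeta)-\log D_n(n\zeta^\dagger)|\le C\,(\Xi(1)+\Xi(n)).\tag{6.2}$$

*Step 2: the end terms are tight under $\mathbf P_n$.* Let $\zeta_\infty$ follow the rule for $\zeta$ through piece $j(1)$, and the rule for $S$ afterwards. Its later part can be realized as the image of the part of $S$ after piece $j(1)$ under a conformal map $\Phi$. This map is composed of a Loewner map, an affine map and an inverse Loewner map. By (2.2), for some random $s>0$,

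$$\sup_z|\Phi(z)-sz|<\infty.\tag{6.3}$$

For $S$, the variable $\Xi(r)$ is finite and its law does not depend on $r$. This remains true with any constants in place of $4$ and five. So (6.3) shows that the same variables for $\zeta_\infty$ are tight over $r\ge1$.

A sample $\zeta_n$ of $\mathbf P_n$ is obtained by following $\zeta_\infty$ through piece $j(n)$ and then returning to the rule for $\zeta$. By the tightness just proved, the distance of piece $j(n)$ from $0$ and the width $\delta_{j(n)}$ are both comparable to $n$, up to tight factors. The continuation stays beyond that piece. After uniformization and division by $\delta_{j(n)}$, it has a fixed law, up to a bounded translation, and it tends to $\infty$. By (2.2), $\Xi(n)$ is therefore tight for $\zeta_n$. Also, $\Xi(1)$ has the same value for $\zeta_n$ and $\zeta_\infty$ with probability tending to $1$.

Together with (6.2), this shows that for any events $E_n$,

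$$\mathbf P_n'[E_n]\to0\quad\Longrightarrow\quad\mathbf P_n[E_n]\to0.\tag{6.4}$$

*Step 3: ergodic averages.* Let $F$ be a bounded Lipschitz function of a curve, and put

$$A_n(\zeta)=\frac1{\log n}\int_1^nF(\zeta/r)\,\frac{dr}r .$$

If $K$ is large, then with high probability the curves $\zeta_n/r$ and $sS/r$ are close for all $K\le r\le n/K$. Indeed, their initial parts are near $0$, their middle parts are close by (6.3), and their final parts are near $\infty$ by Step 2.

Scaling acts ergodically on $S$, because it does so on $\eta$. Birkhoff's theorem therefore gives $A_n\to\mathbf E F(S)$ in $\mathbf P_n$-probability. The same argument for the function $\zeta\mapsto F(\zeta^\dagger)$ gives $A_n\to\mathbf EF(S^\dagger)$ in $\mathbf P'_n$-probability. By (6.4), the two limits are equal. Since $F$ is arbitrary, $S$ and $S^\dagger$ have the same law. □

**7. Reversibility of the range.**

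PROOF OF THEOREM 2.1. By conformal invariance and left–right symmetry, it suffices to show that the law of the range of $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ in $\mathbb H$ is invariant under $J$.

If $\kappa\le4$, or if $\kappa\in(4,8)$ and both weights are at least $\kappa/2-4$, this is Proposition 2.1(a).

Let $\kappa\ge8$. If both weights are at most $\kappa/2-4$, the trace fills $\overline{\mathbb H}$ [11]. Otherwise, apply Proposition 2.2 or its mirror image, in turn, to each side whose weight is larger. The range is the closure of the union of the resulting components, and each boundary that we revealed has a reversible law.

Let $\kappa\in(4,8)$, and suppose that exactly one weight is below $\kappa/2-4$. By symmetry, we may take it to be $\rho_2$. The range is the closure of the union of the loops in $\Gamma(\eta)$, so Theorem 2.2 applies.

Finally, let $\kappa\in(4,8)$, and suppose that both weights are below $\kappa/2-4$. By Theorem 6.1, the range consists of a curve $S$ with a $\dagger$-invariant law, together with conditionally independent $\mathrm{SLE}_\kappa(0;\rho_2)$ and $\mathrm{SLE}_\kappa(\rho_1;0)$ traces in the components of $\mathbb H\setminus S$ adjacent to $\mathbb R$. Since $0>\kappa/2-4$, the previous case shows that the range of each of these traces is reversible. So the law of the whole range is invariant under $J$. □
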